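\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{A universal formula for the volume of compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mkrtchyan and Veselov expressed the volume of a compact simple Lie group through Vogel's parameters $\alpha,\beta,\gamma$ and $t=\alpha+\beta+\gamma$. We prove that the same formula, with $t$ now an independent parameter, gives the volume of every simply connected irreducible compact symmetric space whose curvature operator has a single nonzero eigenvalue. This includes all such spaces with simple holonomy algebra. The main step is an integral formula valid for every reduced root system and all positive real multiplicities. It proves the two-parameter Kac--Peterson identity conjectured by Avetisyan and Mkrtchyan. We also find a one-parameter refinement under which Vogel's product formula survives for all simple Lie algebras. Previously this was known only in the simply laced case.
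\end{abstract}

\maketitle

\section{Introduction}

Let $t>0$, and let $F$ be an even real-analytic function with $F(u)=O(e^{t'u})$ as $u\to+\infty$, for some $t'<t$. Put
\begin{equation}\label{I}
I_t[F]=\Big(\frac{2\pi^2}{t}\Big)^{F(0)/2}\exp\Big(-\int_0^\infty\frac{F(u)-F(0)}{u\,(e^{tu}-1)}\,du\Big).
\end{equation}
For nonzero real $\alpha,\beta,\gamma$ put
\begin{equation}\label{f}
f(u)=\frac{\sinh\frac{(\alpha-2t)u}{4}}{\sinh\frac{\alpha u}{4}}\cdot
\frac{\sinh\frac{(\beta-2t)u}{4}}{\sinh\frac{\beta u}{4}}\cdot
\frac{\sinh\frac{(\gamma-2t)u}{4}}{\sinh\frac{\gamma u}{4}} .
\end{equation}
Mkrtchyan and Veselov \cite{MV2} proved that $\Vol G=I_t[f]$ for every simply connected compact simple Lie group $G$. Here $\alpha,\beta,\gamma$ are Vogel's parameters \cite{V}, scaled so that $t=\alpha+\beta+\gamma$ is the Einstein constant. For the Cartan--Killing metric $t=1/4$, and the substitution $x=tu$ gives the formula as printed in \cite{MV2}.

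\subsection{Previous results}
The proof in \cite{MV2} combines a product formula of Kac and Peterson \cite{KP} with the fact that $f$ is the quantum dimension of the adjoint representation \cite{MV1}. Khudaverdian and Mkrtchyan \cite{KM} studied the analytic continuation of the integral.

The volumes of compact symmetric spaces were computed case by case by Abe and Yokota \cite{AY}. Westbury \cite{W} added a fourth parameter to Vogel's plane, attached parameters to a list of symmetric spaces, and gave formulas for dimensions and quantum dimensions. To my knowledge, no volume formula on this extended parameter space was known.

Both ingredients of \cite{MV2} have been deformed in refined Chern--Simons theory, where the roots carry multiplicities $k$.
\begin{itemize}
\item Avetisyan and Mkrtchyan gave a Kac--Peterson identity for a constant integer multiplicity \cite{AM1}. They conjectured it, on numerical evidence, for independent integer multiplicities of the long and short roots \cite[(2)]{AM2}.
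\item For constant $k$, the deformed quantum dimension keeps the form \eqref{f} in types $A$ and $D$ (Krefl and Schwarz \cite{KS}) and in type $E$ \cite{AM1}. That formula fails in the other types \cite{AM1}. The recent account \cite{MM} describes refined universality as restricted to the simply laced case.
\end{itemize}

\subsection{New results}
Throughout, $M$ is a simply connected irreducible Riemannian symmetric space of compact type, with $\Ric=t\,g$. Choose the sign of the curvature tensor so that $R_{ijij}$ is a sectional curvature, and define an operator on $2$-tensors by
\[
(\cS h)_{ij}=2\sum_{k,l}R_{ikjl}\,h_{kl}.
\]
Then $\cS g=2t\,g$. On $2$-forms $\cS$ is twice the curvature operator, by the Bianchi identity.

\begin{thm}\label{A}
Suppose that $\cS$ has only one nonzero eigenvalue $\delta$ on $2$-forms, as is the case when the holonomy algebra of $M$ is simple. Then there are nonzero real numbers $\alpha,\beta,\gamma$ such that
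\begin{equation}\label{par}
\begin{gathered}
(\cS-\alpha)(\cS-\beta)(\cS-\gamma)=0\ \text{ on trace-free symmetric tensors},\\
\alpha+\beta+\gamma+\delta=2t .
\end{gathered}
\end{equation}
For every such triple, $\dim M=f(0)$ and
\[
\Vol M=I_t[f].
\]
\end{thm}

For a group we have $\delta=t$, and this is the theorem of \cite{MV2}. The other spaces covered are the spheres and the four infinite series and five exceptional spaces of Table~\ref{T2}. Apart from the two series of Grassmannians, their parameters appear in \cite{W}, where $\delta$ is called $\tau$. The new assertion is the volume formula. In general $f$ is \emph{not} the quantum dimension of the isotropy representation; see the example at the end.

Theorem~\ref{A} comes from two results about root systems. Let $R$ be an irreducible, possibly non-reduced, root system of rank $r$ in a Euclidean space $\fa$. Normalise it so that the highest root $\theta$ has length $1$. Let $k$ be a positive Weyl-invariant function on $R$, and put $k_\mu=0$ for $\mu\notin R$. Define
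\[
\rho=\sum_{\mu>0}k_\mu\mu,\qquad z_\mu=\frac{(\rho,\mu)}{|\mu|^2},\qquad
t=z_\theta+k_\theta,\qquad n=r+2\sum_{\mu>0}k_\mu .
\]
Let $C$ be the positive chamber and $A=\{H\in C:(\theta,H)<\pi\}$. Put
\begin{equation}\label{V}
V(R,k)=(2\pi)^{n/2}\,
\frac{\int_A\prod_{\mu>0}(\sin(\mu,H))^{2k_\mu}\,dH}
{\int_C e^{-|H|^2/2}\prod_{\mu>0}(\mu,H)^{2k_\mu}\,dH}.
\end{equation}
If $R$ is the restricted root system of $M$ and $2k_\mu$ are the root multiplicities, then $V(R,k)=\Vol M$ (Lemma~\ref{geom}).

\begin{thm}\label{B}
Let $R$ be reduced, let $k>0$ be arbitrary, and put
\[
F_{R,k}(u)=r+\sum_{\mu>0}
\frac{\sinh\big((z_\mu+\frac12)|\mu|^2u\big)-\sinh\big((z_\mu-k_\mu+\frac12)|\mu|^2u\big)}{\sinh(|\mu|^2u/2)} .
\]
Then $V(R,k)=I_t[F_{R,k}]$. In particular, this gives the volume of every $M$ with reduced restricted root system, with no hypothesis on $\cS$.
\end{thm}

The non-reduced case reduces to type $C_r$ at the cost of an explicit gamma factor; see \eqref{BCtoC}.

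Call $k$ \emph{balanced} if the number
\begin{equation}\label{bal}
s=(k_\mu+2k_{2\mu}-1)\,|\mu|^2
\end{equation}
does not depend on $\mu\in R$. For reduced $R$ this means $k_\mu=1+s/|\mu|^2$, and $s=0$ is the group case.

\begin{thm}\label{C}
Let $R$ be any irreducible root system and let $k$ be balanced. Take $\alpha=-2$ and $\beta,\gamma$ from Table~\ref{T1}. Then $f(0)=n$ and $V(R,k)=I_t[f]$. If $R$ is reduced, then moreover $F_{R,k}=f$.
\end{thm}

\begin{table}[ht]
\caption{Parameters for balanced multiplicities}\label{T1}
\begin{tabular}{c|ccc}
$R$&$\beta$&$\gamma$&$t$\\ \hline
$A_r$&$2(1+s)$&$(r+1)(1+s)$&$(r+1)(1+s)$\\
$D_r$&$4(1+s)$&$(2r-4)(1+s)$&$(2r-2)(1+s)$\\
$E_6$&$6(1+s)$&$8(1+s)$&$12(1+s)$\\
$E_7$&$8(1+s)$&$12(1+s)$&$18(1+s)$\\
$E_8$&$12(1+s)$&$20(1+s)$&$30(1+s)$\\
$B_r$&$4+4s$&$2r-3+(2r-2)s$&$2r-1+2rs$\\
$C_r$&$1+2s$&$r+2+2rs$&$r+1+2rs$\\
$F_4$&$5+6s$&$6+8s$&$9+12s$\\
$G_2$&$10/3+4s$&$8/3+4s$&$4+6s$\\
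$BC_r$&$1+2s$&$r+3/2+(2r+1)s$&$r+1/2+(2r+1)s$
\end{tabular}
\end{table}

In each reduced row, the constant terms are Vogel's parameters of the Lie algebra of type $R$. The coefficients of $s$ are those of the simply laced algebra from which it is obtained by folding.

Write $Q^\vee$ for the lattice spanned by the coroots $2\mu/|\mu|^2$.

\begin{cor}\label{D}
Let $R$ be reduced and let the $k_\mu$ be positive integers. Let $w$ run over the numbers $(\rho,\mu)-j|\mu|^2$ with $\mu>0$ and $0\le j<k_\mu$. Then
\begin{equation}\label{KP}
\prod_w2\sin\frac{\pi w}{t}=\Big(\frac t2\Big)^{r/2}\covol(Q^\vee).
\end{equation}
If $k$ is balanced and $\kappa\ge0$, the refined Chern--Simons partition function
\[
Z(\kappa)=\covol(Q^\vee)^{-1}\Big(\frac{t+\kappa}{2}\Big)^{-r/2}\prod_w2\sin\frac{\pi w}{t+\kappa}
\]
equals $I_{t+\kappa}[f]/I_t[f]$, for every simple Lie algebra.
\end{cor}

Identity \eqref{KP} is the conjecture of \cite{AM2}. There $|\theta|^2=2$, which absorbs the factor $2^{-r/2}$.

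Section~\ref{s2} collects consequences of known integrals, and the new arguments are in Sections~\ref{s3}--\ref{s6}. They use the classification of root systems and of symmetric spaces.

\section{The volume as a product of gamma functions}\label{s2}

\begin{lem}\label{geom}
Let $M$ have restricted root system $R$ and multiplicities $m_\mu=2k_\mu$, with the metric scaled so that $|\theta|=1$. Then $\dim M=n$, the Einstein constant is $z_\theta+k_\theta$, and $\Vol M=V(R,k)$.
\end{lem}

\begin{proof}
Let $\fp\supset\fa$ be the tangent space and $K$ the isotropy group. The Jacobi operator of $H\in\fa$ vanishes on $\fa$. On $\fa^\perp$ it has the eigenvalues $(\mu,H)^2$, $\mu>0$, with multiplicities $m_\mu$ \cite{H}. This gives the dimension. Since $(\mu,\theta)\in\{0,\frac12\}$ for positive $\mu\ne\theta$,
\[
\Ric(\theta,\theta)=2\sum_{\mu>0}k_\mu(\mu,\theta)^2=(\rho,\theta)+k_\theta .
\]

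As $M$ is simply connected, its cut locus is its first conjugate locus \cite{Cr}. So $\Vol M$ is the integral over $K\cdot A\subset\fp$ of the Jacobian of the exponential map. This Jacobian is $K$-invariant and equals $\prod_{\mu>0}(\sin(\mu,H)/(\mu,H))^{m_\mu}$ on $A$. For $K$-invariant $\phi$ we have
\[
\int_\fp\phi=\mathrm{const}\cdot\int_C\phi(H)\prod_{\mu>0}(\mu,H)^{m_\mu}dH .
\]
Taking $\phi=e^{-|x|^2/2}$ determines the constant and gives \eqref{V}.
\end{proof}

\subsection*{Reduced systems}
We use two formulas conjectured by Macdonald \cite{Ma} and proved by Opdam \cite{O} for all real $k\ge0$. The mean value of $\prod_{\mu>0}|2\sin(\mu,H)|^{2k_\mu}$ over the torus $\fa/\pi Q^\vee$ is
\[
\prod_{\mu>0}\frac{\Gamma(z_\mu+k_\mu+1)\,\Gamma(z_\mu-k_\mu+1)}{\Gamma(z_\mu+1)^2},
\]
and
\[
\int_\fa e^{-|H|^2/2}\prod_{\mu>0}|(\mu,H)|^{2k_\mu}dH
=(2\pi)^{r/2}\prod_{\mu>0}\Big(\frac{|\mu|^2}{2}\Big)^{k_\mu}\frac{\Gamma(z_\mu+k_\mu+1)}{\Gamma(z_\mu+1)} .
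\]
The Weyl group images of $A$ tile the torus, and those of $C$ tile $\fa$. Dividing the two formulas gives
\begin{equation}\label{Vred}
V(R,k)=\pi^r\covol(Q^\vee)\prod_{\mu>0}\Big(\frac{\pi}{|\mu|^2}\Big)^{k_\mu}\frac{\Gamma(z_\mu-k_\mu+1)}{\Gamma(z_\mu+1)} .
\end{equation}

\subsection*{Type $BC_r$}
In orthonormal coordinates the positive roots are $h_i$, $(h_i\pm h_j)/2$ and $h_i/2$. Let $k$ take the values $a$, $b$ and $c$ on them. Substitute $y_i=\sin^2(h_i/2)$ in the numerator of \eqref{V} and $y_i=h_i^2/4$ in the denominator. With $\omega=\prod_iy_i^{a+c-1/2}\prod_{i<j}|y_i-y_j|^{2b}\,dy$ we get
\[
V=(2\pi)^{n/2}\int_{[0,1]^r}\prod_i(1-y_i)^{a-1/2}\,\omega\Big/\int_{[0,\infty)^r}e^{-2\sum y_i}\,\omega .
\]
Selberg's integral and its Laguerre limit \cite[Ch.~8]{AAR} give
\begin{equation}\label{VBC}
V(BC_r;a,b,c)=(4\pi)^{n/2}\prod_{i=0}^{r-1}\frac{\Gamma(a+\frac12+ib)}{\Gamma(2a+c+1+(r-1+i)b)} .
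\end{equation}
The case $c=0$ is $C_r$. Hence
\begin{equation}\label{BCtoC}
V(BC_r;a,b,c)=V(C_r;a+\tfrac c2,b)\,(4\pi)^{rc/2}\prod_{i=0}^{r-1}\frac{\Gamma(a+\frac12+ib)}{\Gamma(a+\frac{c+1}2+ib)} .
\end{equation}

\section{A duality of exponents for unequal multiplicities}\label{s3}

In this section and the next, $R$ is reduced. Let $a$ and $b$ be the values of $k$ on the long and short roots, and let $1/\nu$ be the squared length of a short root. In the simply laced case all roots are long and $\nu=1$. Let $d$ be the determinant of the Cartan matrix.

A \emph{divisor} is a finite integer combination of symbols $\pt x$, $x\in\mathbb R$. Sums and products over a divisor are taken with these integer multiplicities. Let $r_L$ be the number of long simple roots, and put
\[
D_L=r_L\pt0+\sum_{\mu>0\text{ long}}\big(\pt{z_\mu}-\pt{z_\mu-k_\mu}\big).
\]
Define $r_S$ and $D_S$ in the same way from the short roots. With
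\[
\varphi_x(u)=\frac{\sinh((x+\frac12)u)}{\sinh(u/2)}
\]
we have
\begin{equation}\label{FD}
F_{R,k}(u)=\sum_{x\in D_L}\varphi_x(u)+\sum_{x\in D_S}\varphi_x(u/\nu).
\end{equation}
Since $\covol(Q^\vee)^2=2^r\nu^{r_S}d$, formula \eqref{Vred} becomes
\begin{equation}\label{VD}
V(R,k)=\pi^{n/2}\sqrt d\,\prod_{x\in D_S}\nu^{x+1/2}\prod_{x\in D_L+D_S}\frac{\sqrt{2\pi}}{\Gamma(x+1)} .
\end{equation}

We compute these divisors from the root tables \cite{Bo}. The number $z_\mu$ is linear in the coroot of $\mu$, and equals $k_\mu$ when $\mu$ is simple.

\smallskip
\emph{Types $A,D,E$.} Here $z_\mu$ is $a$ times the height of $\mu$. Let $e_1,\dots,e_r$ be the exponents and $h$ the Coxeter number. There are $\#\{i:e_i\ge j\}$ roots of height $j\geq1$ \cite{Kos}. Hence $t=ah$ and $D_L=\sum_i\pt{ae_i}$.

\smallskip
\emph{Type $B_r$.} The long roots give $z=(i-j)a$ and $z=(i+j)a+b$, for $0\le j<i<r$. The short roots give $z=2ia+b$, for $0\le i<r$. Thus $t=(2r-2)a+b$. The sums over $j$ telescope, and
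\begin{align*}
D_L&=\sum_{i=1}^{r-1}\big(\pt{ia}+\pt{(2i-1)a+b}-\pt{(i-1)a+b}\big),\\
D_S&=\sum_{i=0}^{r-1}\pt{2ia+b}-\sum_{i=1}^{r-1}\pt{2ia}.
\end{align*}

\emph{Type $C_r$.} With the same ranges, the long roots give $z=a+ib$, and the short roots give $z=(i-j)b$ and $z=2a+(i+j)b$. Thus $t=2a+(r-1)b$ and
\begin{align*}
D_L&=\sum_{i=0}^{r-1}\pt{a+ib}-\sum_{i=1}^{r-1}\pt{ib},\\
D_S&=\sum_{i=1}^{r-1}\big(\pt{ib}+\pt{2a+(2i-1)b}-\pt{2a+(i-1)b}\big).
\end{align*}

\emph{Type $F_4$.} The long roots give $z=ia+jb$ and the short roots give $z=ib+2ja$, where $(i,j)$ runs over
\[
(1,0),(1,0),(2,0),(1,1),(2,1),(3,1),(1,2),(2,2),(3,2),(3,3),(4,3),(5,3).
\]
Thus $t=6a+3b$ and
\begin{align*}
D_L&=\pt a+\pt{2a}+\pt{3a+b}+\pt{3a+2b}+\pt{5a+3b}-\pt b-\pt{2b}-\pt{2a+3b},\\
D_S&=\pt b+\pt{2b}+\pt{2a+3b}+\pt{4a+3b}+\pt{6a+5b}-\pt{2a}-\pt{4a}-\pt{6a+2b}.
\end{align*}

\emph{Type $G_2$.} The long roots give $a$, $a+b$, $2a+b$, and the short roots give $b$, $3a+b$, $3a+2b$. Thus $t=3a+b$ and
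\[
D_L=\pt a+\pt{2a+b}-\pt b,\qquad D_S=\pt b+\pt{3a+2b}-\pt{3a}.
\]

In all cases $D_L$ is supported in $(0,t)$ and $D_S$ in $(0,\nu t)$. Define two linear operations on divisors by
\[
\pt x^\sharp=\sum_{j=0}^{\nu-1}\pt{x+jt},\qquad \nu_*\pt x=\pt{\nu x}.
\]
The next lemma extends the duality $e_i\mapsto h-e_i$ of the exponents to unequal multiplicities.

\begin{lem}\label{dual}
The divisor $\Delta=D_L^\sharp+D_S$ is invariant under $x\mapsto\nu t-x$, and
\[
\prod_{x\in\Delta}2\sin\frac{\pi x}{\nu t}=d .
\]
\end{lem}

\begin{proof}
In types $A,D,E$ the first claim is the duality of exponents. The second is the classical identity $\prod_i2\sin(\pi e_i/h)=d$, whose left side is the value at $1$ of the characteristic polynomial of a Coxeter element.

In the other types we exhibit divisors $X,Y,N$ with
\begin{equation}\label{XY}
D_L=X-Y,\qquad D_S=N+Y^\sharp-\nu_*X .
\end{equation}
Each is the sum of the points listed here:
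\[
\begin{array}{c|l|l|c}
&X&Y&N\\ \hline
B_r& ia,\ t-ia\quad(1\le i<r)& t-2ia\quad(1\le i<r)&t\\
C_r& a+ib\quad(0\le i<r)& ib\quad(1\le i<r)&t\\
F_4& a,\,2a,\,3a+b,\,3a+2b,\,4a+3b,\,5a+3b& b,\,2b,\,2a+3b,\,4a+3b&\text{none}\\
G_2& a,\ 2a+b& b&\text{none}
\end{array}
\]
For $F_4$ and $G_2$, \eqref{XY} is read off from the formulas above. For $B_r$ and $C_r$, first apply the identity
\[
\sum_{i=1}^{r-1}\big(p(2i-1)-p(i-1)\big)=\sum_{i=0}^{r-1}\big(p(r-1+i)-p(2i)\big),
\]
with $p(j)=\pt{ja+b}$ and $p(j)=\pt{2a+jb}$ respectively.

By \eqref{XY}, $\Delta=N+X^\sharp-\nu_*X$. In each row $X$ lies in $(0,t)$ and is invariant under $x\mapsto t-x$. Hence $X^\sharp$ and $\nu_*X$ are invariant under $x\mapsto\nu t-x$. So is $N$, because $\nu=2$ for $B_r$ and $C_r$.

The formula $\prod_{j=0}^{\nu-1}2\sin(y+\pi j/\nu)=2\sin\nu y$ shows that $X^\sharp$ and $\nu_*X$ have the same sine product. The sine product of $N$ is $2$ for $B_r,C_r$ and $1$ for $F_4,G_2$. In each case this equals $d$.
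\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

We use zeta regularisation, as in \cite{KM}. Let $\phi$ be continuous on $(0,\infty)$, exponentially decreasing at $\infty$, and meromorphic near $0$ with constant Laurent coefficient $\phi_0$. Then
\[
\zeta_\phi(z)=\frac1{\Gamma(z)}\int_0^\infty\phi(u)\,u^{z-1}du
\]
continues meromorphically, is regular at $0$, and has $\zeta_\phi(0)=\phi_0$. Define the linear functional $L(\phi)=\zeta_\phi'(0)$. If $\phi(u)=O(u)$ at $0$, then $L(\phi)=\int_0^\infty\phi(u)\,du/u$.

Write $q=e^{-u}$. For $\lambda,x>0$ we have
\begin{equation}\label{L1}
\begin{gathered}
L(\phi(\lambda u))=L(\phi)-\phi_0\log\lambda,\qquad L(q^x)=-\log x,\\
L\Big(\frac{q^x}{1-q}\Big)=\log\frac{\Gamma(x)}{\sqrt{2\pi}} .
\end{gathered}
\end{equation}
The last identity is Lerch's formula for the Hurwitz zeta function \cite[Ch.~1]{AAR}. Together with Euler's reflection formula, \eqref{L1} gives
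\begin{equation}\label{L2}
L\Big(\frac{q^x+q^{\tau-x}}{1-q^\tau}\Big)=-\log\Big(2\sin\frac{\pi x}{\tau}\Big),\qquad 0<x<\tau .
\end{equation}
No scaling term appears here, because the function is odd in $u$. Also $L(1/(e^{tu}-1))=\frac12\log(t/2\pi)$ by \eqref{L1}. Therefore \eqref{I} can be rewritten as
\begin{equation}\label{IL}
I_t[F]=\pi^{F(0)/2}\exp\Big(-L\Big(\frac{F(u)}{e^{tu}-1}\Big)\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
We have $F_{R,k}(0)=n$. By \eqref{FD} and the bounds on the supports of $D_L$ and $D_S$, the integral $I_t[F_{R,k}]$ converges.

For $0<x<\tau$ put $T_{x,\tau}(u)=\varphi_x(u)/(e^{\tau u}-1)$. Its constant Laurent coefficient is $-(x+\frac12)$. By \eqref{FD},
\[
\frac{F_{R,k}(u)}{e^{tu}-1}=\sum_{x\in D_L}T_{x,t}(u)+\sum_{x\in D_S}T_{x,\nu t}(u/\nu).
\]
Rescale the variable in the second sum only. By \eqref{L1},
\begin{equation}\label{resc}
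L\Big(\frac{F_{R,k}(u)}{e^{tu}-1}\Big)=L(\Theta)-\sum_{x\in D_S}(x+\tfrac12)\log\nu,
\end{equation}
where $\Theta=\sum_{x\in D_L}T_{x,t}+\sum_{x\in D_S}T_{x,\nu t}$.

Clearing denominators, one checks that
\[
T_{x,\tau}=\frac{q^{\tau-x}-q^{\tau+x+1}}{(1-q)(1-q^\tau)}
=\frac{q^{x+1}}{1-q}+\frac{q^{\tau-x}}{1-q^\tau}+\frac q{1-q}\cdot\frac{q^{\tau-x}-q^x}{1-q^\tau}.
\]
For the terms with $\tau=t$ we use
\[
\frac{q^x}{1-q^t}=\sum_{y\in\pt x^\sharp}\frac{q^y}{1-q^{\nu t}},\qquad
\frac{q^{t-x}}{1-q^t}=\sum_{y\in\pt x^\sharp}\frac{q^{\nu t-y}}{1-q^{\nu t}} .
\]
This gives
\[
\Theta=\sum_{x\in D_L+D_S}\frac{q^{x+1}}{1-q}+\sum_{y\in\Delta}\frac{q^{\nu t-y}}{1-q^{\nu t}}
+\frac q{1-q}\sum_{y\in\Delta}\frac{q^{\nu t-y}-q^y}{1-q^{\nu t}} .
\]
By the symmetry in Lemma~\ref{dual}, the last sum vanishes, and the middle sum equals $\frac12\sum_{y\in\Delta}(q^y+q^{\nu t-y})/(1-q^{\nu t})$. Now \eqref{L1}, \eqref{L2} and the product formula in Lemma~\ref{dual} give
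\[
L(\Theta)=\sum_{x\in D_L+D_S}\log\frac{\Gamma(x+1)}{\sqrt{2\pi}}-\frac12\log d .
\]
Substituting this into \eqref{resc} and \eqref{IL} gives the right side of \eqref{VD}.
\end{proof}

\section{Proofs of Theorem \ref{C} and Corollary \ref{D}}\label{s5}

Put $[x]=\sinh(xu/2)/\sinh(u/2)$ and $\{x\}=2\cosh(xu/2)$. Then $[-x]=-[x]$, $[2x]=[x]\{x\}$, and
\begin{equation}\label{qn}
[x]\{y\}=[x+y]+[x-y],\qquad
\sum_{i=0}^{m-1}[x+2iy]=\frac{[x+(m-1)y]\,[my]}{[y]} .
\end{equation}
For $\alpha=-2$,
\[
f=\frac{[t+1]\,[t-\beta/2]\,[t-\gamma/2]}{[\beta/2]\,[\gamma/2]} .
\]
Let $k$ be balanced, and put $a=k_\theta=1+s$.

\subsection*{Reduced systems}
By Theorem~\ref{B} it suffices to prove that $F_{R,k}=f$. We have $b=1+\nu s$, and the values of $t$ in Section~\ref{s3} agree with Table~\ref{T1}. In \eqref{FD} we substitute
\begin{gather*}
\varphi_x(u)=[2x+1],\qquad \varphi_x(u/2)=[x]+[x+1],\\
\varphi_x(u/3)=[\tfrac{2x-1}3]+[\tfrac{2x+1}3]+[\tfrac{2x+3}3].
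\end{gather*}

\emph{Types $A,D,E$} (this case is known \cite{KS,AM1}). By the duality of exponents,
\[
F_{R,k}=\sum_i[2ae_i+1]=[t+1]\,P(au),\qquad P(v)=\sum_ie^{(e_i-h/2)v}.
\]
For $a=1$ the identity $F_{R,k}=f$ is the quantum dimension formula \cite{MV1,MV2}. It identifies $P$ with the product of the last two factors of \eqref{f}. Replacing $u$ by $au$ in those factors multiplies $\beta,\gamma,t$ by $a$, as required.

\smallskip
\emph{Type $B_r$.} Here $b=2a-1$, $t=2ra-1$, $\beta=4a$ and $\gamma=t-2a$. After cancellation, \eqref{FD} and \eqref{qn} give
\begin{align*}
F_{R,k}&=[2ra]+\sum_{i=0}^{r-1}[(4i+2)a-1]=\frac{[t+1]}{[2a]}\big([2a]+[t]\big)\\
&=\frac{[t+1]}{[\beta/2]}\,[t-\gamma/2]\,\{\gamma/2\}.
\end{align*}
This equals $f$, because $\gamma=t-\beta/2$.

\smallskip
\emph{Type $C_r$.} Here $2a=b+1$, $t=rb+1$, $\beta=b$ and $\gamma=rb+2$. In the same way,
\begin{align*}
F_{R,k}&=\sum_{i=0}^{r-1}\big([ib]+[ib+\gamma]\big)=\{\gamma/2\}\sum_{i=0}^{r-1}[ib+\gamma/2]\\
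&=\{\gamma/2\}\,\frac{[t-\beta/2]\,[t-\gamma/2]}{[\beta/2]} .
\end{align*}
This equals $f$, because $\gamma=t+1$.

\smallskip
\emph{Type $F_4$.} Here $b=2a-1$ and $(\beta,\gamma,t)=(6a-1,8a-2,12a-3)$. Formula \eqref{FD} reduces to
\[
[22a-5]+[16a-4]+[14a-3]+[10a-3]+[8a-2]+[4a-2]+[2a-1]-[4a].
\]
On the other hand,
\begin{align*}
f&=[9a-\tfrac52]\{3a-\tfrac12\}\{6a-1\}\{4a-1\}\\
&=\big([18a-4]+[12a-3]+[6a-2]-[1]\big)\{4a-1\},
\end{align*}
which expands by \eqref{qn} to the same sum.

\smallskip
\emph{Type $G_2$.} Here $b=3a-2$ and $(\beta,\gamma,t)=(4a-\frac23,4a-\frac43,6a-2)$. Formula \eqref{FD} reduces to
\[
[10a-3]+[6a-\tfrac53]+[6a-\tfrac73]+[2a-1]+[2a-\tfrac53]-[2a+\tfrac13].
\]
Since $[3x]/[x]=1+\{2x\}$,
\[
f=[4a-\tfrac53]\{2a-\tfrac23\}\big(1+\{4a-\tfrac23\}\big)
=\big([6a-\tfrac73]+[2a-1]\big)\big(1+\{4a-\tfrac23\}\big),
\]
which again expands to the same sum.

\subsection*{Type $BC_r$}
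Put $b=1+2s$, also when $r=1$. In the notation of \eqref{VBC}, condition \eqref{bal} gives $2a=b+1$ and $c=b-2$. Hence
\[
t=2a+\tfrac c2+(r-1)b=(r+\tfrac12)b,\qquad n=r(2r+1)b-2r,
\]
and
\begin{equation}\label{VBCb}
V(R,k)=(4\pi)^{n/2}\prod_{j=1}^r\frac{\Gamma((j-\frac12)b+1)}{\Gamma((r+j)b)} .
\end{equation}
With $\beta=b$ and $\gamma=t+1$ we get
\[
f=\big([t]-1\big)\frac{[rb]}{[b/2]}=\big([t]-1\big)\sum_{j=1}^r\{(j-\tfrac12)b\}
=\sum_{j=1}^{2r}[jb]-\sum_{j=1}^r\{(j-\tfrac12)b\}.
\]
In particular $f(0)=n$.

Put $x_j=(jb+1)/2$ and $w_j=(2j-1)b/4$. Since $x_j+x_{2r+1-j}=t+1$,
\[
\frac{[jb]}{e^{tu}-1}=\frac{q^{x_j}}{1-q}+\frac{q^{x_{2r+1-j}}-q^{x_j}}{(1-q)(1-q^t)},\qquad
\frac{\{2w_j\}}{e^{tu}-1}=\frac{q^{w_j}+q^{t-w_j}}{1-q^t}-q^{w_j}.
\]
The last terms in the first formula cancel on summing over $1\le j\le2r$. Also
\[
\prod_{j=1}^r2\sin\frac{\pi w_j}t=\prod_{j=1}^r2\cos\frac{\pi j}{2r+1}=1 .
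\]
So \eqref{L1}--\eqref{IL} give
\[
I_t[f]=\pi^{n/2}(2\pi)^r\prod_{j=1}^rw_j\Big/\prod_{j=1}^{2r}\Gamma(x_j).
\]
By the duplication formula $\Gamma(x_j)=2^{1-jb}\sqrt\pi\,\Gamma(jb)/\Gamma(jb/2)$,
\[
\prod_{j=1}^{2r}\Gamma(x_j)=2^{-n}\pi^r\prod_{j=1}^r\frac{\Gamma((r+j)b)}{\Gamma((j-\frac12)b)} .
\]
Hence $I_t[f]$ equals \eqref{VBCb}. This proves Theorem~\ref{C}. \qed

\begin{proof}[Proof of Corollary \ref{D}]
For integer $k$ we have $F_{R,k}(u)=r+\sum_w2\cosh wu$, with $0<w<t$. For $\tau\ge t$, the Euler--Malmsten formula used in \cite{MV2} reads
\[
\int_0^\infty\frac{2\cosh wu-2}{u(e^{\tau u}-1)}\,du=\log\frac{\pi w/\tau}{\sin(\pi w/\tau)} .
\]
It gives
\[
I_\tau[F_{R,k}]=\Big(\frac{2\pi^2}\tau\Big)^{r/2}\prod_w\Big(\frac\pi w\cdot2\sin\frac{\pi w}\tau\Big).
\]
By \eqref{Vred}, $V(R,k)=\pi^r\covol(Q^\vee)\prod_w(\pi/w)$. So Theorem~\ref{B} gives \eqref{KP}. It follows that $Z(\kappa)=I_{t+\kappa}[F_{R,k}]/I_t[F_{R,k}]$, and Theorem~\ref{C} completes the proof.
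\end{proof}

\section{Proof of Theorem \ref{A}}\label{s6}

Scaling the metric by $\lambda^2$ divides $\alpha,\beta,\gamma,\delta,t$ by $\lambda^2$ and multiplies $I_t[f]$ by $\lambda^{f(0)}$. So we may assume $|\theta|=1$.

Let $\fg=\fk\oplus\fp$ be the Lie algebra of the noncompact dual of $M$, with Cartan involution $\sigma$. Let $B$ be the Killing form divided by $2t$, and put $(X,Y)=-B(X,\sigma Y)$. On $\fp$ this is the metric of $M$. The curvature tensor of $M$ is $R(x,y,z,w)=([x,y],[z,w])$, and its holonomy algebra is $\fk=[\fp,\fp]$; see \cite{H}.

On $\Lambda^2\fp$ we thus have $\cS=2\psi^*\psi$, where $\psi:\Lambda^2\fp\to\fk$ is the bracket. Since $\psi$ is onto, the hypothesis of Theorem~\ref{A} says that $2\psi\psi^*=\delta$, that is,
\begin{equation}\label{hyp}
-\tr_\fp(\ad Y)^2=\delta\,|Y|^2\qquad\text{for all }Y\in\fk .
\end{equation}
By Schur's lemma this holds if $\fk$ is simple. It also holds if $\fk$ is one-dimensional, or is a sum of simple ideals permuted transitively by isometries. So it holds for the groups, the spheres and all spaces in Table~\ref{T2}.

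\begin{lem}\label{balanced}
If \eqref{hyp} holds, then $k=m/2$ is balanced, with $s=(t-\delta)/2$.
\end{lem}

\begin{proof}
Fix a restricted root $\mu$ and a unit vector $E\in\fg_\mu$. Put $Y=E+\sigma E$, so that $|Y|^2=2$. By \eqref{hyp},
\begin{equation}\label{tr}
\tr_\fg\big(\sigma(\ad Y)^2\big)=\tr_\fg(\ad Y)^2-2\tr_\fp(\ad Y)^2=-4(t-\delta).
\end{equation}
We compute this trace in a second way.

The operator $\sigma(\ad Y)^2$ maps $\fg_\lambda$ into $\fg_{-\lambda}+\fg_{-\lambda+2\mu}+\fg_{-\lambda-2\mu}$. So only $\lambda\in\{0,\pm\mu\}$ contribute, and we may compute the trace on $\fg'=\bigoplus_{j\in\mathbb Z}\fg_{j\mu}$.

We have $[E,-\sigma E]=\mu\in\fa$, so $E,\sigma E,\mu$ span a subalgebra $\fs\cong\mathfrak{sl}_2(\mathbb R)$. The $\fs$-module $\fg'$ is a direct sum of irreducible modules of odd dimensions $2j+1\le5$, each generated by a vector $v\in\fg_0$. Since $\sigma$ commutes with the Casimir element of $\fs$, we may choose the summands so that $\sigma v=\eta v$ with $\eta=\pm1$.

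Put $e=\ad E$ and $e'=\ad\sigma E=\sigma e\sigma$. On such a summand,
\[
ee'v=e'ev=-\chi v,\qquad \chi=\tfrac12\,j(j+1)|\mu|^2 .
\]
For $j>0$, the diagonal entries of $\sigma(e+e')^2$ at $v$, $ev$ and $e'v$ are $-2\chi\eta$, $-\chi\eta$ and $-\chi\eta$. So the summand contributes $-2\eta\,j(j+1)|\mu|^2$ to the trace. Trivial summands contribute $0$.

The $(-1)$-eigenspace of $\sigma$ in $\fg_0$ is $\fa=\mathbb R\mu\oplus\mu^\perp$, which generates $\fs$ and trivial modules. All other nontrivial summands therefore have $\eta=1$. There are $m_\mu-m_{2\mu}-1$ of them with $j=1$, and $m_{2\mu}$ with $j=2$. The trace is thus
\[
-2|\mu|^2\big(-2+2(m_\mu-m_{2\mu}-1)+6m_{2\mu}\big)=-8|\mu|^2(k_\mu+2k_{2\mu}-1).
\]
Comparing with \eqref{tr} proves the lemma.
\end{proof}

Take $\alpha=-2$ and $\beta,\gamma$ from Table~\ref{T1}. Lemmas~\ref{geom} and~\ref{balanced} and Theorem~\ref{C} give $\dim M=f(0)$ and $\Vol M=I_t[f]$. Every row of Table~\ref{T1} satisfies $\alpha+\beta+\gamma=t+2s$, which equals $2t-\delta$. It remains to prove the cubic relation in \eqref{par}, and to show that \eqref{par} determines $f$.

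\subsection*{The cubic relation}
Let $Y_p$ be an orthonormal basis of $\fk$. The formula for the curvature tensor gives $\cS=2\sum_pY_p\otimes Y_p$ on $\fp\otimes\fp$. It also shows that the Casimir element $\Omega=-2\sum_pY_p^2$ acts on $\fp$ by $2\Ric=2t$. Hence $\Omega=4t-2\cS$ on $\fp\otimes\fp$. We must show that the eigenvalues of $\Omega$ on the trace-free symmetric square $S^2_0\fp$ are among
\begin{equation}\label{cas}
4t+4,\qquad 4t-2\beta,\qquad 4t-2\gamma .
\end{equation}
For groups this is the defining property of Vogel's parameters \cite{V,LM}. For the unit sphere, $\cS=-2$ on $S_0^2\fp$.

For the other spaces we use the list of multiplicities \cite[Ch.~X, Table~VI]{H}. Those with simply laced $R$ are the first seven rows of Table~\ref{T2}. Suppose that $R$ has more than one root length. Then $m_\theta\ne1$, since otherwise $s=-\frac12$ and \eqref{bal} would give $k_\mu+2k_{2\mu}\le0$ for a root with $|\mu|^2\le\frac12$. This leaves the Cayley plane ($m_\theta=7$) and the quaternionic Grassmannians ($m_\theta=3$). For the latter $s=\frac12$, and \eqref{bal} shows that $\theta/2$ cannot be a root. So $M=Sp(2r)/Sp(r)^2$. Thus Table~\ref{T2} is complete.

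\begin{table}[ht]
\caption{The spaces of Theorem \ref{A} other than groups and spheres}\label{T2}
\begin{tabular}{l|ccccc}
$M$&$R$&$s$&$(\beta,\gamma)$&$\delta$&$2t$\\ \hline
$SU(N)/SO(N)$, $N\ge3$&$A_{N-1}$&$-1/2$&$(1,N/2)$&$N/2+1$&$N$\\
$SU(2N)/Sp(N)$, $N\ge3$&$A_{N-1}$&$1$&$(4,2N)$&$2N-2$&$4N$\\
$SO(2r)/SO(r)^2$, $r\ge4$&$D_r$&$-1/2$&$(2,r-2)$&$r$&$2r-2$\\
EIV: $E_6/F_4$&$A_2$&$3$&$(8,12)$&$6$&$24$\\
EI: $E_6/C_4$&$E_6$&$-1/2$&$(3,4)$&$7$&$12$\\
EV: $E_7/A_7$&$E_7$&$-1/2$&$(4,6)$&$10$&$18$\\
EVIII: $E_8/D_8$&$E_8$&$-1/2$&$(6,10)$&$16$&$30$\\
$Sp(2r)/Sp(r)^2$, $r\ge2$&$C_r$&$1/2$&$(2,2r+2)$&$2r$&$4r+2$\\
FII: $F_4/B_4$&$BC_1$&$5/2$&$(6,10)$&$4$&$18$
\end{tabular}
\end{table}

The decompositions of $S_0^2\fp$ are standard; compare \cite{Koi,W}. We list them in the order of Table~\ref{T2}. Partitions denote trace-free tensor representations, and $\omega_i$ are the fundamental weights in the numbering of \cite{Bo}.
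\[
\begin{array}{l|l|l}
\fp&\text{summands of }S_0^2\fp&\Omega\\ \hline
(2)&(4),\ (2,2),\ (2)&2N+4,\ 2N-2,\ N\\
(1^2)&(2,2),\ (1^4),\ (1^2)&8N+4,\ 8N-8,\ 4N\\
(1)\otimes(1)&(2)\otimes(2),\ (1^2)\otimes(1^2),\ (2)\otimes\mathbf 1+\mathbf 1\otimes(2)&4r,\ 4r-8,\ 2r\\
\omega_4&2\omega_4,\ \omega_4&52,\ 24\\
\omega_4&2\omega_4,\ 2\omega_2&28,\ 18\\
\omega_4&2\omega_4,\ \omega_2+\omega_6&40,\ 28\\
\omega_8&2\omega_8,\ \omega_4&64,\ 48\\
(1)\otimes(1)&(2)\otimes(2),\ (1^2)\otimes(1^2),\ (1^2)\otimes\mathbf 1+\mathbf 1\otimes(1^2)&8r+8,\ 8r,\ 4r\\
\omega_4&2\omega_4,\ \omega_1&40,\ 16
\end{array}
\]
In the first two rows the middle summand is absent for $N=3$. In the five exceptional rows $\dim\fp=26,42,70,128,16$, and the summands have dimensions $324+26$, $594+308$, $1764+720$, $6435+1820$ and $126+9$.

The last column is the Casimir eigenvalue $(\lambda,\lambda+2\rho_\fk)$, scaled to equal $2t$ on $\fp$. For a partition $\lambda$ it is proportional to $\sum_i\lambda_i(\lambda_i+N-2i)$ for $SO(N)$, and to $\sum_i\lambda_i(\lambda_i+2N+2-2i)$ for $Sp(N)$. For the Grassmannians the two factors have the same scale, because an isometry interchanges them. In every row the values are among those in \eqref{cas}.

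\subsection*{Independence of the triple}
If $\cS$ has at least two distinct eigenvalues on $S_0^2\fp$, then \eqref{par} determines $\alpha,\beta,\gamma$ up to order.

Otherwise $\cS$ is scalar on $S^2_0\fp$. For orthonormal $x,y$ and $h=x\otimes y+y\otimes x$ we have $(\cS h,h)=-2R(x,y,x,y)\,|h|^2$. So $M$ has constant curvature and is the unit sphere. Then $\delta=2$, one parameter is $-2$, and the other two sum to $2t$. The product of their two factors in \eqref{f} is $1$, so $f$ does not depend on the choice. This proves Theorem~\ref{A}. \qed

\subsection*{Example}
For the Cayley plane with maximal curvature $1$ we have $(\alpha,\beta,\gamma)=(-2,6,10)$ and $t=9$, so $f=\{1\}\{2\}\{3\}\{5\}$. This differs from the quantum dimension $\{1\}\{3\}\{5\}\{7\}$ of the isotropy representation of $Spin(9)$. We have $f=\sum_w2\cosh wu$ with $2w=1,1,3,5,5,7,9,11$, and Theorem~\ref{A} gives
\[
\Vol M=\pi^8\prod_w\frac{2\sin(\pi w/9)}{w}=\frac{512\,\pi^8}{51975}=2^{16}\cdot\frac{6\,\pi^8}{11!}.
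\]
This agrees with the classical value $6\pi^8/11!$ for maximal curvature $4$.

\end{document}
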